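# A Polynomial-Time General Methodology for Encoding Order Types and Geometric Graphs in O(n log n) Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warren's theorem implies that there are only $2^{O(n\log n)}$ order types, disk graphs, or segment graphs on $n$ elements, but it supplies no code that can be decoded efficiently. The known efficient codes have nearly $n^2$ bits for planar order types and about $n^{4/3}$ bits for unit disk graphs. We close these gaps for all configurations whose coordinates have polynomially many bits. More generally, consider $m=N^{O(1)}$ polynomials of bounded degree in $N$ variables, and a point with coordinates of $N^{O(1)}$ bits. We show that (1) the signs of the polynomials at the point can be encoded in $O(N\log N)$ bits, with encoding and decoding both in polynomial time; and (2) with a slow encoder and one fixed advice string, $N\log(m/N)+O(N)$ bits suffice for polynomial-time decoding, which is Warren's bound. Both results rest on an algorithmic form of Bézout's theorem: every zero of a square polynomial system that is at most exponentially ill-conditioned has an $O(N)$-bit name from which it can be computed in polynomial time.

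## 1. Introduction

Let $g_1,\dots,g_m$ be real polynomials of bounded degree in $N\le m$ variables. The *sign pattern* of a point $x^*$ is the list of the signs $-,0,+$ of $g_1(x^*),\dots,g_m(x^*)$. The number of sign patterns is at most $2^{N\log(m/N)+O(N)}$ [19, 24]. We ask whether a sign pattern can be recovered in polynomial time from a string of about this logarithmic length. The polynomials are known to both the encoder and the decoder.

Fix any constant $c$. Suppose that $m\le N^c$, and that the coefficients and the coordinates of $x^*$ are rationals of at most $N^c$ bits. We prove the following.

1. The sign pattern has a code of $O(N\log N)$ bits. The code is computed from $x^*$ in expected polynomial time, is always correct, and is decoded in deterministic polynomial time (Theorem 3.2).
2. The sign pattern has a code of $N\log(m/N)+O(N)$ bits that is decoded in deterministic polynomial time with the help of an advice string. One advice string serves all points $x^*$, and almost every string of the right length will do. The encoder is not efficient (Theorem 4.2).

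For each of the following classes of $n$-element objects, the first code has $O(n\log n)$ bits and the second has the stated length.

| Class | Bit count of the second code |
|---|---|
| order types in the plane | $4n\log n+O(n)$ |
| unit disk graphs | $2n\log n+O(n)$ |
| disk graphs | $3n\log n+O(n)$ |
| segment intersection graphs | $4n\log n+O(n)$ |

The leading terms are information-theoretically optimal, even for coordinates of $O(\log n)$ bits. The bound on the coordinates is a real restriction, since some order types and some disk graphs need exponentially many bits per coordinate [11, 17].

He, Kao, and Lu [12] showed how to turn counting bounds into efficient codes for classes of planar graphs. They cut a graph along small separators and look up the pieces in a table. Lu extended this approach to bounded genus [15] and to excluded minors [16]. The classes above have no small separators. They are small for an algebraic reason, and a different methodology is needed.

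For order types, Goodman and Pollack [9] gave a code of $O(n^2\log n)$ bits and asked for a shorter one. The number of order types is $2^{\Theta(n\log n)}$ [1, 10], and Chazelle asked in 1986 how many bits it takes to know one (see [6]). Cardinal, Chan, Iacono, Langerman, and Ooms [6] obtained $O(n^2(\log\log n)^2/\log n)$ bits. For graphs defined by polynomial inequalities with $d$ parameters per node, biclique decompositions give $O(n^{2d/(d+1)+\varepsilon})$ bits [7]; see also [2]. These codes allow arbitrary real coordinates, and that of [6] answers single queries quickly. Ours do neither. However, we know of no earlier code with polynomial-time decoding that improves these exponents for coordinates of polynomial length.

A cell in an arrangement of hyperplanes can be described through one of its vertices, which the decoder finds by linear algebra. In higher degree, a system of $N$ equations has exponentially many zeros, and the decoder must compute a *prescribed* one. Homotopy algorithms find *some* zero of an *average* system in polynomial time [3, 13]. Beltrán and Shub [4] showed that a prescribed zero is reached by a short homotopy, but their homotopy is constructed from that zero.

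Our encoder starts at the prescribed zero and takes a random walk on a complex homotopy curve. An isoperimetric inequality shows that the walk soon reaches a point that is easy to describe. Each step is invertible and the walk has only $2^{O(N)}$ configurations, so an $O(N)$-bit pseudorandom seed can drive it. The decoder runs the walk backward. The proof adapts several classical tools: Whitney decompositions, Hardy's inequality, the Metropolis rule, Bloch's theorem, and randomly shifted rounding as in Saks and Zhou [20]. Trevisan, Vadhan, and Zuckerman [23] used pseudorandomness to compress other kinds of sources.

Section 2 develops the methodology. Sections 3 and 4 derive the two codes. Section 5 treats the geometric classes, and Section 6 lists open questions.

## 2. The encoding methodology

Logarithms are to base 2, and $\|\cdot\|$ is the maximum norm. Let $\mathbb G$ be the set of Gaussian integers. Fix constants $\Delta\ge2$ and $c\ge1$. A complex number is *short* if its real and imaginary parts are rationals of at most $N^c$ bits. A polynomial is *short* if it has degree at most $\Delta$ and short coefficients.

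We write $\mathrm{poly}$ for a quantity bounded by $N^{O(1)}$. Hidden constants depend only on $\Delta$, $c$, and the exponents of polynomial bounds chosen earlier. When we apply a statement to a system that we have constructed, we enlarge $\Delta$ and $c$ as needed. We assume that $N$ is large, since the finitely many other inputs can be stored verbatim.

**Fact 1** (Bézout; see [8]). *The number of isolated solutions of $N$ polynomial equations in $\mathbb C^N$ is at most the product of their degrees.*

**Fact 2** (Newton–Kantorovich; see [5]). *For every $K=\mathrm{poly}$ there is an $L=\mathrm{poly}$ with the following property. Let $f:\mathbb C^N\to\mathbb C^N$ have degree at most $\Delta$ and coefficients of modulus at most $2^K$. Suppose that $\|y\|\le2^K$, $|\det Df(y)|\ge2^{-K}$, and $\|f(y)\|\le2^{-2L}$. Then $f$ has exactly one zero $z$ within $2^{-L}$ of $y$. Moreover, $\|z-y\|\le2^L\|f(y)\|$, and Newton's iteration from $y$ converges quadratically to $z$.*

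**Fact 3** (Nisan and Zuckerman [18]). *For every constant $C$, a polynomial-time generator stretches a seed of $O(N)$ bits to $N^C$ bits so that every read-once branching program of width at most $2^{CN}$ accepts its output and a uniform string with probabilities that differ by at most $1/10$. Here the program reads the bits in order.*

**Fact 4** (Cheeger's inequality for killed chains; see [14]). *Let $P$ be a Markov chain that is reversible with respect to weights $\omega$ and has $P(v,v)\ge1/2$ for all $v$. Let $U_0$ be a finite set of states such that*
$$\sum_{u\in U,\,v\notin U}\omega(u)P(u,v)\ge h\,\omega(U)\quad\text{for all }U\subseteq U_0 .$$
*Then the chain started at $v_0$ stays in $U_0$ for $T$ steps with probability at most $(\omega(U_0)/\omega(v_0))^{1/2}(1-h^2/2)^T$.*

A zero $z$ of a short system $f:\mathbb C^N\to\mathbb C^N$ is *regular* if $\|z\|\le2^{N^c}$ and $|\det Df(z)|\ge2^{-N^c}$. Algorithms represent a regular zero by an approximation to which Fact 2 applies. They can then compute any polynomial number of its digits in polynomial time. This section shows how to name a regular zero with $O(N)$ bits.

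### 2.1. Discs on a curve

Let $F:\mathbb C\times\mathbb C^N\to\mathbb C^N$ be short. Define
$$J=\det D_xF,\qquad Z=\{p=(t,x):F(p)=0,\ J(p)\ne0\}.$$
Then $Z$ is a Riemann surface with local coordinate $t$. Derivatives and area on $Z$ refer to this coordinate. A *branch* is a holomorphic section of $Z$ over a disc in the $t$-plane. Two branches that share a point agree over the whole intersection of their discs. We call this *gluing*.

The construction has two parameters, $a$ and $\alpha$, where $a$ and $1/\alpha$ are positive integers bounded by $\mathrm{poly}$. Put
$$S=2\lceil N\log\Delta\rceil,\qquad K=a+(S+1)/\alpha,\qquad Y=\{p\in Z:\|p\|\le5,\ |J(p)|\ge2^{-K-2}\}.$$

Let $\Phi=(t,x,\ln J)$. Only differences and derivatives of $\Phi$ along branches will be used. Let $r(p)$ be the largest radius of an open disc centered at $t_p$ that carries a branch through $p$ with $\|\Phi-\Phi(p)\|\le1$. Thus $0<r(p)\le1$. Let $D(p)\subseteq Z$ be this branch, and let $D(p,\rho)$ be its part over $|t-t_p|<\rho$. With $r=r(p)$, the Schwarz lemma and Cauchy's estimates give
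$$\|\Phi-\Phi(p)\|\le\frac{|t-t_p|}{r}\ \text{ on }D(p),\qquad \|\Phi'\|\le\frac2r,\quad\|\Phi''\|\le\frac8{r^2}\ \text{ on }D(p,r/2).\tag{1}$$
Let $\mu$ be the measure on $Z$ with density $\|\Phi'\|^2$.

**Lemma 2.1.** *There is an $L=\mathrm{poly}$ for which the following hold.*

1. *If $p'\in D(p,r(p)/4)$, then $r(p)/2\le r(p')\le2r(p)$.*
2. *If $p\in Y$, then $r(p)\ge2^{-L}$ and $\mu(D(p))=\Omega(1/L)$.*
3. *Given $p\in Y$, where $t_p$ has $\mathrm{poly}$ bits, one can compute in deterministic polynomial time a power of two $\hat r$ with $r(p)/32\le\hat r\le r(p)$. One can also evaluate $x$ and $x'$ on $D(p,r(p)/2)$ to any polynomial number of digits.*

*Proof.* *Statement 1.* By (1), $\|\Phi-\Phi(p')\|\le\frac34+\frac14$ over the disc of radius $r(p)/2$ about $t_{p'}$. This gives the lower bound. If $r(p')>2r(p)$, then $p\in D(p',r(p')/4)$ by gluing. The lower bound with $p$ and $p'$ exchanged gives a contradiction.

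*Statement 2.* Since $x'=-(D_xF)^{-1}\partial_tF$, we have $\|\Phi'\|\le2^L$ on $D(p)$ for some $L=\mathrm{poly}$. Hence the branch extends continuously to the closed disc, with values in $Z$. By the implicit function theorem it extends to a larger disc. The maximality of $r=r(p)$ now shows that the supremum of $\|\Phi-\Phi(p)\|$ on $D(p)$ equals 1. Thus $r\ge2^{-L}$.

Some component $g$ of $\Phi-\Phi(p)$ has modulus at least $3/4$ at a point of $D(p)$. Write $g=\sum_{l\ge1}b_l((t-t_p)/r)^l$. Moving that point radially inward, we find $|g|\ge1/2$ at a point with $|t-t_p|/r\le s=1-2^{-L-2}$. By the Cauchy–Schwarz inequality,
$$\frac14\le\sum_l l|b_l|^2\cdot\sum_l\frac{s^{2l}}l\le\frac{\mu(D(p))}{\pi}\,(L+2).$$

*Statement 3.* Let $Q(\tau)$ be the Taylor polynomial of $x(t_p+\tau)$ of degree $d=\mathrm{poly}$. Its coefficients are found one at a time by solving linear systems with matrix $D_xF(p)$. The $l$-th coefficient has norm at most $2^{Ll}$ for $l\ge 1$, and each step multiplies numerical errors by at most $2^{\mathrm{poly}}$. Polynomial precision therefore suffices. On $|\tau|\le r/2$, the truncation errors of $Q$ and $Q'$ are at most $2^{\mathrm{poly}-d/2}$, where this poly does not depend on $d$. This proves the claim about evaluation.

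For a polynomial in $\tau$, let $\|\sum c_l\tau^l\|_\rho=\sum\|c_l\|\rho^l$. For a large $L'=\mathrm{poly}$ and for $\rho=1,\frac12,\dots,2^{-L-5}$, test the inequalities
$$\|Q-x_p\|_\rho\le\tfrac12,\qquad\Big\|\frac{J(t_p+\tau,Q)}{J(p)}-1\Big\|_\rho\le\tfrac12,\qquad\|F(t_p+\tau,Q)\|_\rho\le2^{-L'}.$$
The test is numerical. It accepts only if the inequalities hold, and it accepts whenever they hold with their right sides halved.

Suppose that $\rho$ is accepted. For $|\tau|<\rho$, Fact 2 gives a zero of $F(t_p+\tau,\cdot)$ within $2^{\mathrm{poly}-L'}$ of $Q(\tau)$. As a uniform limit of Newton iterates, this zero is holomorphic in $\tau$. It forms a branch through $p$ on which $\|x-x_p\|\le0.6$ and $|J/J(p)-1|\le0.6$. Hence $\rho\le r$.

Conversely, let $\rho\le r/16$. By Cauchy's estimates, the three left sides exceed $1/15$, $2/15$, and $0$ by at most $2^{\mathrm{poly}-d/2}$. Thus $\rho$ is accepted if $d$ is large enough. Let $\hat r$ be the largest accepted $\rho$. ∎

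### 2.2. A graph on the curve

A *system of estimates* assigns to each $p\in Z$ a number $\hat r(p)$, a vector $\hat x(p)$, and an integer $\ell(p)$, called its *level*, such that
$$r(p)/32\le\hat r(p)\le r(p),\qquad\|\hat x(p)-x_p\|\le\tfrac1{10},\qquad\big|\ell(p)-S-\alpha(a+\log|J(p)|)\big|\le1 .$$
For now the system is arbitrary, and no bound below depends on it.

Consider pairs $v=(p,\delta)$, where $p\in Z$, $\delta$ is a power of two, and $t_p\in\delta\mathbb G$.

- The pair is a *state* if $2^{-18}\hat r(p)\le\delta\le2^{-10}\hat r(p)$. Its *core* is $D(p,\delta)$, its *ball* is $B_v=D(p,2\delta)$, and its *weight* is $\omega(v)=2^{\ell(p)}$. Two distinct states are *adjacent* if their balls meet.
- A state is *live* if $|t_p|<1$, $\|\hat x(p)\|<3$, and $\ell(p)\ge3$.
- The pair is *relevant* if $2^{-23}r(p)\le\delta\le2^{-10}r(p)$, $\|p\|\le4$, and $|J(p)|\ge2^{-K}$. Relevance does not depend on the estimates, and it implies $D(p)\subseteq Y$.

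**Lemma 2.2.**

1. *The cores cover $Z$.*
2. *If $(p,\delta)$ and $(p',\delta')$ are adjacent, then $p'\in D(p,\hat r(p)/4)$, $2^{-14}\le\delta'/\delta\le2^{14}$, and $|\ell(p)-\ell(p')|\le2$. Live states and their neighbors are relevant and have positive levels.*
3. *The edges split into $O(1)$ matchings. The matching containing an edge can be computed from the values of $t$ and $\delta$ at its ends.*
4. *For each state $u$, only $O(L)$ relevant pairs $(p,\delta)$ have $D(p)\cap B_u\ne\emptyset$.*
5. *There are at most $\Delta^N\cdot\mathrm{poly}$ relevant pairs.*

*Proof.* *Statement 1.* Given $q\in Z$, choose a power of two $\delta$ with $2^{-17}r(q)<\delta\le2^{-16}r(q)$. Let $p\in D(q)$ lie over a point of $\delta\mathbb G$ nearest to $t_q$. By Lemma 2.1(1), $r(q)/64\le\hat r(p)\le2r(q)$. Hence $(p,\delta)$ is a state, and its core contains $q$.

*Statement 2.* Let $r=r(p)$ and $r'=r(p')$. We have $|t_p-t_{p'}|<2^{-9}(r+r')$. By gluing and Lemma 2.1(1), applied at the point with the larger radius, $r$ and $r'$ differ by a factor of at most 2. Thus $|t_p-t_{p'}|<3\cdot2^{-9}r<\hat r(p)/4$, and $p'\in D(p)$ by gluing. The remaining claims follow from (1) and the definitions.

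*Statement 3.* Color $(p,\delta)$ by the residues of $\log\delta$ and $t_p/\delta$ modulo $2^{20}$. Consider two states of the same color in the closed neighborhood of a state $(p,\delta)$. They have the same scale, and hence the same value of $t$. Both lie on $D(p)$, so they coincide. Therefore the edges between any two color classes form a matching.

*Statement 4.* Let $q$ be the center of $u$, and let $D(p)$ meet $B_u$. If $r(p)\le r(q)/8$, then $p\in D(q,r(q)/4)$ by gluing, contrary to Lemma 2.1(1). Hence $r(q)<8r(p)$ and $|t_p-t_q|=O(\delta)$. There are $O(L)$ choices of $\delta$, and then $O(1)$ choices of $t_p$.

Finally, $t_p$ determines $p$. Indeed, suppose that two branches over concentric discs both meet $B_u$. A point that the smaller one shares with $B_u$ lies on the larger one by gluing, so the two branches agree.

*Statement 5.* By Fact 1, each coordinate of $(t,x)$ takes any given value at no more than $\Delta^N$ points of $Z$ where its derivative is nonzero. For $J$ the corresponding bound is $N\Delta^{N+1}$. Changing variables, we get
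$$\mu(Y)\le(N+1)\Delta^N\cdot25\pi+N\Delta^{N+1}\int_{2^{-K-2}\le|z|\le2^{\mathrm{poly}}}|z|^{-2}\,dA(z)\le\Delta^N\cdot\mathrm{poly}.$$
By Statements 1 and 4, each point of $Y$ lies in $D(p)$ for $O(L)$ relevant pairs. Lemma 2.1(2) completes the count. ∎

The next lemma is the main step. It says that the weighted graph has no bottleneck among the live states, however the curve is branched.

**Lemma 2.3.** *Let $U$ be a set of live states. Let $\partial U$ consist of the members of $U$ that have a neighbor outside $U$. Then $\omega(U)\le\mathrm{poly}\cdot\omega(\partial U)$.*

*Proof.* Let $w=|J|^\alpha$, and write $w(v)=w(p)$ for $v=(p,\delta)$. Since $\omega(v)=\Theta(2^{S+\alpha a}w(v))$, we may use $w$ in place of $\omega$. On $D(p)$, the function $w$ is within a factor $e$ of $w(p)$. Define
$$\Psi=w\cdot\Big(1+|t|^2+\sum_j|x_j|^2\Big).$$
Locally, $\Psi$ is the squared Euclidean norm of the holomorphic vector $J^{\alpha/2}(1,t,x)$. With $\lambda=\frac\alpha2(\ln J)'$, its Laplacian is therefore
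$$\nabla^2\Psi=4w\Big(|\lambda|^2+|1+\lambda t|^2+\sum_j|x_j'+\lambda x_j|^2\Big).$$
Since $\|p\|\le5$ on $Y$, it follows that
$$\nabla^2\Psi=\Omega(\alpha^2w\|\Phi'\|^2),\qquad|\nabla\Psi|=O(Nw\|\Phi'\|)\qquad\text{on }Y.\tag{2}$$

For a state $v$, let $\varphi_v$ be 1 on its core, 0 outside its ball, and radially linear in between. Let $\varphi=\max_{v\in U}\varphi_v$. This function is Lipschitz, and it has compact support because $U$ is finite.

If $v\in U\setminus\partial U$, then $\varphi=1$ on $B_v$, because each point of $B_v$ lies in the core of $v$ or of a neighbor of $v$. Hence a point with $0<\varphi<1$ lies in the ball of some member of $\partial U$, and in the ball of no member of $U\setminus\partial U$. Green's formula, (1), and (2) give
$$\int\varphi\,\nabla^2\Psi=-\int\nabla\varphi\cdot\nabla\Psi\le\sum_{u=(p,\delta)\in\partial U}4\pi\delta^2\cdot\frac1\delta\cdot O\Big(\frac{Nw(u)}{r(p)}\Big)=O(N)\,w(\partial U).\tag{3}$$

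Let $U_1$ consist of the states $(p,\delta)\in U$ for which $\varphi=1$ on all of $D(p)$. By (2) and Lemma 2.1(2), each of them satisfies $w(p)\le\mathrm{poly}\cdot\int_{D(p)}\varphi\,\nabla^2\Psi$. The integrand is nonnegative everywhere, and each point lies in $O(L)$ of these discs. By (3), $w(U_1)\le\mathrm{poly}\cdot w(\partial U)$.

If $(p,\delta)\in U\setminus U_1$, then $D(p)$ contains a point with $0<\varphi<1$, since $\varphi(p)=1$. Thus $D(p)$ meets $B_u$ for some $u\in\partial U$, and $w(p)=O(w(u))$. By Lemma 2.2(4), each $u$ arises $O(L)$ times. Hence $w(U\setminus U_1)=O(L)\,w(\partial U)$. ∎

### 2.3. An invertible walk

Add empty matchings to those of Lemma 2.2(3) until their number $\kappa$ is a power of two and at least half of them are empty. A *token* is a pair $(v,i)$, where $v$ is a state of nonnegative level and $i\in\{0,\dots,\omega(v)-1\}$. Let $b=\mathrm{poly}$ bound the levels in $Y$. An *instruction* is a pair $(e,j)$ with $1\le e\le\kappa$ and $0\le j<2^b$. It acts on a token $(v,i)$ in two stages.

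- **W1.** Replace $i$ by $(i+j)\bmod\omega(v)$.
- **W2.** If matching $e$ joins $v$ to a state $v'$ and $(v',i)$ is a token, replace $v$ by $v'$.

Stage W1 is undone by subtraction, and Stage W2 is an involution. Thus each instruction permutes the tokens.

Let $p_0=(0,x_0)\in Z$ satisfy $\|x_0\|\le2$ and $|J(p_0)|\ge2^{-a}$. Let $v_0$ be a state centered at $p_0$. Its level is at least $S-1$, so it is live. The *walk* starts at $(v_0,0)$ and executes instructions until its state is not live. It *escapes* if it stops at a state of level at least 3. In that case $|t|\ge1$ or $\|\hat x\|\ge3$ at the last state.

**Lemma 2.4.**

1. *There is a $T=\mathrm{poly}$ such that, for every system of estimates, the walk with independent uniform instructions escapes within $T$ steps with probability at least $9/10$.*
2. *There are systems of estimates indexed by $S$-bit strings $\theta$, not depending on $p_0$, with the following property. For all but a $2^{-\Omega(N)}$ fraction of the $\theta$, each step of the walk can be executed and undone in deterministic polynomial time, given $\theta$ and the instruction.*

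*Proof.* *Statement 1.* After Stage W1 the index $i$ is uniform. Until the walk stops, its state therefore follows the Markov chain with
$$P(v,v')=\frac1\kappa\min\Big(1,\frac{\omega(v')}{\omega(v)}\Big)$$
for adjacent $v$ and $v'$. This chain is reversible with respect to $\omega$ and has $P(v,v)\ge1/2$.

Let $U_0$ be the set of live states. By Lemmas 2.2(2) and 2.3, Fact 4 applies with $h=1/\mathrm{poly}$. By Lemma 2.2(5), $\omega(U_0)/\omega(v_0)\le2^{\mathrm{poly}}$. Hence the walk stops within some $T=\mathrm{poly}$ steps with probability at least $19/20$.

By reversibility, $P^s(v_0,v)\le\omega(v)/\omega(v_0)$ for all $s$ and $v$. The last state of the walk is relevant. So the probability of stopping within $T$ steps at a level below 3 is at most $T\cdot\Delta^N\mathrm{poly}\cdot4/2^{S-1}$. This is $o(1)$, because $2^S\ge\Delta^{2N}$.

*Statement 2.* We must make the estimates of a point independent of the approximation by which the algorithm knows it.

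Call $(p',\delta')$ a *candidate* of a relevant pair $(p,\delta)$ if $\delta'$ is a power of two with $2^{-14}\le\delta'/\delta\le2^{14}$, $p'\in D(p,r(p)/4)$, $t_{p'}\in\delta'\mathbb G$, and $|t_{p'}-t_p|<2\delta+2\delta'$. Let $\mathcal P\subseteq Y$ be the set of centers of all candidates. It contains $p_0$, it does not depend on the estimates, and $|\mathcal P|\le\Delta^N\mathrm{poly}$.

Regard $\theta$ as a multiple of $2^{-S}$ in $[0,1)$, and fix a large $A=\mathrm{poly}$. The *rounding* of $p\in\mathcal P$ consists of $t_p$ and the integers $\lfloor2^A\xi+\theta\rfloor$, where $\xi$ ranges over the $2N$ real coordinates of $x_p$. By Fact 2 and Lemma 2.1(3), a fixed deterministic algorithm computes valid estimates of $p$ from its rounding. Use these estimates on $\mathcal P$, and any valid estimates elsewhere.

For all but a fraction $4N|\mathcal P|/2^S=2^{-\Omega(N)}$ of the $\theta$, every number $2^A\xi+\theta$ is at distance at least $2^{-S}$ from the integers. For such a $\theta$, every approximation of $p$ with error below $2^{-A-S}$ yields the correct rounding.

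To list the neighbors of a relevant state, compute its $O(1)$ candidates in $D(p,\hat r(p)/4)$, compute their estimates, and keep those that are states distinct from the given one. By Lemma 2.2(2) and gluing, these are exactly its neighbors. This suffices for both stages and for their inverses. ∎

### 2.4. Naming a zero

**Theorem 2.5.** *Every regular zero $z$ of a short system $f:\mathbb C^N\to\mathbb C^N$ has a name $X$ of $O(N)$ bits such that*

1. *$X$ can be obtained from $f$ and $z$ in expected polynomial time; and*
2. *$z$ can be obtained from $f$ and $X$ in deterministic polynomial time.*

*Proof.* Let $E=\Delta+1$. Choose powers of two $\varepsilon=2^{-\mathrm{poly}}$ and then $R=2^{\mathrm{poly}}$, depending only on $N$, $\Delta$, and $c$, as follows. By Fact 2, if $\varepsilon$ is small enough, the system $f_i(y)+\varepsilon y_i^E=0$ has a zero $z'$ with Jacobian determinant at least $2^{-N^c-1}$ in modulus, from which Newton's iteration for $f$ converges quadratically to $z$. Put
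$$h_i(x)=\frac{f_i(Rx)}{\varepsilon R^E},\qquad F_i(t,x)=x_i^E+h_i(x)-t,\qquad p_0=(0,z'/R).$$
If $R$ is large enough, then $\|p_0\|\le1$ and the moduli of the coefficients of each $h_i$ sum to at most $2^{-N}$. Consequently every solution of $F=0$ with $|t|\le2$ has $\|x\|<2$.

Fix $a=\mathrm{poly}$, independently of $z$, such that $|J(p_0)|\ge2^{-a}$ and such that $|J(p)|\le2^a$ whenever $\|p\|\le5$. Use the walk for $F$ with $\alpha=1/a$ and with $E$ as the degree bound. Levels in $Y$ are at most $S+3$, so we take $b=S+3$. There are then $2^{O(N)}$ tokens with relevant states, and an instruction has $O(N)$ bits.

For fixed $\theta$, a read-once branching program of width $2^{O(N)}$ decides whether a string of $T$ instructions makes the walk escape. It stores the current token and the partly read instruction. By Fact 3 and Lemma 2.4(1), instructions generated from a random $O(N)$-bit seed make the walk escape with probability at least $4/5$.

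We next show that the last token $((p,\delta),i)$ of an escaping walk has an $O(N)$-bit description. Since $\|x\|<2$ throughout, we have $1\le|t_p|\le5/4$.

For $1/2\le|t|\le2$, every solution of $F=0$ has $x_j^E=t+O(2^{-N})$ for all $j$. There $D_xF$ differs from $\operatorname{diag}(Ex_j^{E-1})$ by a matrix with absolute row sums $O(2^{-N})$, so $\big|\ln|J|\big|=O(N)$. The solutions thus form an unbranched covering of this annulus. The branch through $p$ extends over the disc of radius $1/2$ about $t_p$. The Borel–Carathéodory inequality and the Schwarz lemma give $r(p)=\Omega(1/N)$. Hence $\delta$ and $t_p$ take $O(\log N)$ bits.

For each $j$, record the $E$-th root of $t_p$ nearest to $x_j$. This takes $O(N)$ bits. With the corresponding branches of the root function, the map $x\mapsto((t_p-h_j(x))^{1/E})_j$ is a contraction of $\{\|x\|\le2\}$ with ratio $O(2^{-N})$. Iterating it recovers $x_p$. Finally, $i$ takes $S+3$ bits.

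Let $X$ consist of $\theta$, the seed, the number of steps, and the last token. The decoder regenerates the instructions and undoes them in reverse order. It arrives at $p_0$, and so obtains $z'$ and then $z$.

The encoder chooses $\theta$ and the seed at random. It runs the walk and then the decoder, both under polynomial time limits, and checks that the output represents $z$. A trial succeeds with probability at least $1/2$, and failed trials are repeated. ∎

## 3. Sign patterns

Let $g_1,\dots,g_m$ be short real polynomials with $m\le N^c$, and let $x^*$ be a short real point. After scaling the variables, we may assume $\|x^*\|\le1$. Clearing denominators gives a power of two $\gamma=2^{-\mathrm{poly}}$, independent of $x^*$, such that each nonzero $|g_i(x^*)|$ is at least $8\gamma$.

Let $\sigma_i$ be the sign of $g_i(x^*)$. A point $z\in\mathbb C^N$ *represents* $x^*$ if, for every $i$,
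$$|\operatorname{Re}g_i(z)|\le2.5\gamma\ \text{ when }\sigma_i=0,\qquad\sigma_i\operatorname{Re}g_i(z)\ge3.5\gamma\ \text{ when }\sigma_i\ne0 .$$
The sign pattern can be read from an approximation of such a point. By Theorem 2.5, it suffices to represent $x^*$ by a regular zero of a system that has a brief description.

Let $s_i$ be the least power of two with $s_i\ge\max(|g_i(x^*)|,\gamma)$. Let $M=N+m$, and define
$$q=(q_1,\dots,q_M)=(x_1,\dots,x_N,\ g_1/s_1,\dots,g_m/s_m).$$
Then $\|q(x^*)\|\le1$. Every $z$ with $\|q(z)-q(x^*)\|\le1/4$ represents $x^*$. For $I\subseteq\{1,\dots,M\}$, write $q_I=(q_i)_{i\in I}$.

**Lemma 3.1.** *There is a power of two $\eta=1/\mathrm{poly}$ such that a polynomial-time algorithm finds, with probability at least $1/2$, a set $I$ of $N$ indices and a point $z\in\mathbb C^N$ with the following properties.*

1. *$q_i(z)\in\eta\mathbb G$ for every $i\in I$.*
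2. *$\|q(z)-q(x^*)\|\le1/4$.*
3. *$|\det Dq_I(z)|\ge2^{-\mathrm{poly}}$.*

*Proof.* We use Section 2 in dimension $M$, so that $S=2\lceil M\log\Delta\rceil$. Begin with $I=\{1,\dots,N\}$ and $z=x^*$. After round $k$, for $k=0,\dots,N$, we maintain the following conditions.

- The indices $k+1,\dots,N$ belong to $I$, and for them $q_i(z)=q_i(x^*)$. For the other $i\in I$, $q_i(z)\in\eta\mathbb G$.
- $\|q(z)-q(x^*)\|\le k/(4N)$.
- $|\det Dq_I(z)|\ge2^{-2kS}$.

In round $k\ge1$, let $y_i=q_i(z)$ for $i\in I$. These values are short and are known exactly. Consider the curve in the variables $t,\xi_1,\dots,\xi_M$ given by
$$\xi_i=q_i(\xi_1,\dots,\xi_N)\ \ (i>N),\qquad\xi_i=y_i\ \ (i\in I\setminus\{k\}),\qquad\xi_k=y_k+t .$$
On this curve $|J|=|\det Dq_I|$. Run the walk from $(0,q(z))$ with $\alpha=1$ and $a=2(k-1)S+1$. With up to $N$ trials, we obtain an escaping walk except with probability $2^{-\Omega(N)}$.

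Let $T=\mathrm{poly}$ be a bound from Lemma 2.4 that is valid for all rounds. Put $\beta=1/(100NT)$, and let $\eta$ be the largest power of two not exceeding $\beta^2/64$. There is no circularity here: $T$ requires only that the $y_i$ be short, and the grid values have $O(\log N)$ bits.

Lift each step from a center $p$ to a center $p'$ to a straight segment in $D(p,\hat r/4)$, where $\hat r=\hat r(p)$. Call $\hat r\|\xi'\|$ the *speed* on that segment. Sample each segment, beginning at $p$, at spacing at most $\beta\hat r/10$. Estimate the speed at each sample to within $\beta/10$. Stop at the first sample whose estimate is at least $2\beta$.

By (1), the speed before this sample is below $3\beta$. So $\xi$ has moved by at most $\beta T=1/(100N)$ when we stop. Such a sample must exist, because an escaping walk changes some coordinate of $\xi$ by at least 1.

Let the sample lie over $t_1$, and choose $i$ with $|\xi_i'(t_1)|\ge\beta/\hat r$. Since $\xi_i$ is not constant, $i\notin I\setminus\{k\}$. On the disc $|t-t_1|\le\beta\hat r/16$, inequality (1) gives
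$$|\xi_i'(t)-\xi_i'(t_1)|\le|\xi_i'(t_1)|/2 .$$
Choose $y\in\eta\mathbb G$ within $\beta^2/32$ of $\xi_i(t_1)$. The map $t\mapsto t-(\xi_i(t)-y)/\xi_i'(t_1)$ sends this disc into itself and contracts it by a factor of 2. Its fixed point $t_2$ is found by iteration and satisfies $\xi_i(t_2)=y$.

Replace $z$ by $(\xi_1,\dots,\xi_N)(t_2)$, and replace $I$ by $I'=(I\setminus\{k\})\cup\{i\}$. The first condition is restored. By (1), the total movement of $\xi$ in this round is at most $\beta T+\beta/8\le1/(4N)$, which gives the second. The new point lies in $Y$, so Cramer's rule gives
$$|\det Dq_{I'}(z)|=|\det Dq_I(z)|\cdot|\xi_i'(t_2)|\ge2^{-a-S-3}\cdot\beta/2\ge2^{-2kS}.$$
This is the third condition. The lemma follows after round $N$. ∎

**Theorem 3.2.** *Let $g_1,\dots,g_m$ be short real polynomials, where $m\le N^c$. The sign pattern of every short real point $x^*$ has a code $X$ of $O(N\log N)$ bits. Given the polynomials, $X$ can be obtained from $x^*$ in expected polynomial time, and the sign pattern can be obtained from $X$ in deterministic polynomial time.*

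*Proof.* Apply Lemma 3.1. For each $i\in I$, record the index $i$, the exponent of the scale factor of $q_i$ if it has one, and the grid value $y_i=q_i(z)$. This takes $O(\log N)$ bits per index and determines the system $q_I=y$. The point $z$ is a regular zero of this system, so we append its name from Theorem 2.5.

The decoder computes $z$ and compares each $\operatorname{Re}g_i(z)$ with $\pm3\gamma$. The encoder runs the decoder on $X$, checks the signs against $x^*$, and starts again if anything has failed. ∎

## 4. Attaining Warren's bound

We keep the notation of Section 3 and assume $N\le m\le N^c$. The scale factors and grid values there cost $O(N\log N)$ bits. We now use a system whose right-hand sides are fixed in advance.

Let $H$ be the list of the $4m$ polynomials $\pm g_i/\gamma-1$ and $5\pm g_i/\gamma$. Let $o\in[0,1]^N$ and $u\in[0,1]^H$, and let $\Lambda$ be a large power of two. For disjoint $I,I'\subseteq H$ with $|I|+|I'|\le N$, define a polynomial map of $\mathbb R^N\times\mathbb R^I$ into itself by
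$$G_{I,I'}(x,\lambda)=\Big(x+\sum_{h\in I}\lambda_h\nabla h(x)+\Lambda\sum_{h\in I'}\nabla h(x),\ \ (h(x))_{h\in I}\Big).$$
Call $(o,u)$ *generic* if it meets the following conditions, where $\zeta>0$ is another parameter.

- **G1.** No $x\in[-N,N]^N$ has $|h(x)-u_h|\le2N/\Lambda$ for $N+1$ members $h$ of $H$.
- **G2.** For all $I$ and $I'$, every solution of $G_{I,I'}=(o,u_I)$ in $[-N,N]^N\times[0,\Lambda]^I$ has $|\det DG_{I,I'}|\ge\zeta$.

**Lemma 4.1.** *For suitable $\Lambda=2^{\mathrm{poly}}$ and $\zeta=2^{-\mathrm{poly}}$, a uniformly random $(o,u)$ is generic with probability at least $1-2^{-N}$.*

*Proof.* Let $A=2^{\mathrm{poly}}\ge1$ be a Lipschitz constant for all $h\in H$ on $[-N,N]^N$. Divide this cube into $\Lambda^N$ cubes of side $2N/\Lambda$. Fix $N+1$ members of $H$. The values of their thresholds $u_h$ that violate G1 at a point of one small cube lie in a box of side $8AN/\Lambda$. Hence G1 fails with probability at most $2^{4m}(8AN)^{N+1}/\Lambda$. Choose $\Lambda$ to make this at most $2^{-N-1}$.

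The volume of the image of a set under a smooth map is at most the integral of the absolute Jacobian determinant over that set. Apply this to the part of the box in G2 where the determinant has modulus below $\zeta$. It follows that G2 fails with probability at most $3^{4m}(2N\Lambda)^N\zeta$. Choose $\zeta$ to make this at most $2^{-N-1}$. ∎

**Theorem 4.2.** *Let $g_1,\dots,g_m$ be short real polynomials, where $N\le m\le N^c$. There is a deterministic polynomial-time decoder that receives the polynomials, a code, and an advice string of $\mathrm{poly}$ bits, with the following property. For all but a $2^{-N}$ fraction of the advice strings, the sign pattern of every short real point has a code of at most $N\log(m/N)+O(N)$ bits.*

*Proof.* The advice string gives the first $P=\mathrm{poly}$ binary digits of each coordinate of $(o,u)$. By Lemma 4.1, all but a $2^{-N}$ fraction of the strings are truncations of generic pairs. Fix such a string and pair, and let $x^*$ be any short point.

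Form $H^*\subseteq H$ as follows. If $\sigma_i=0$, take both polynomials $\pm g_i/\gamma-1$. Otherwise take $5-\sigma_ig_i/\gamma$. All members of $H^*$ are negative at $x^*$. Any real point at which all of them are at most $3/2$ represents $x^*$.

Let $z\in\mathbb R^N$ minimize
$$V(x)=\tfrac12\|x-o\|_2^2+\Lambda\sum_{h\in H^*}\max(0,\,h(x)-u_h).$$
Since $V(z)\le V(x^*)\le2N$, we have $\|z\|\le N$, and $h(z)\le u_h+2N/\Lambda\le5/4$ for all $h\in H^*$.

Let $I$ consist of the $h\in H^*$ with $h(z)=u_h$, and let $I'$ consist of those with $h(z)>u_h$. By G1, $|I|+|I'|\le N$. The directional derivative of $V$ at $z$ is the support function of the compact convex set
$$\Big\{z-o+\sum_{h\in I}\lambda_h\nabla h(z)+\Lambda\sum_{h\in I'}\nabla h(z)\ :\ \lambda\in[0,\Lambda]^I\Big\}.$$
This derivative is nonnegative in every direction, so the set contains 0. Thus $G_{I,I'}(z,\lambda)=(o,u_I)$ for some $\lambda\in[0,\Lambda]^I$. By G2, the Jacobian determinant there has modulus at least $\zeta$.

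Now replace $(o,u)$ by its truncation. By Fact 2, the resulting short system has a zero $(\tilde z,\tilde\lambda)$ within $2^{\mathrm{poly}-P}$ of $(z,\lambda)$, where this poly does not depend on $P$. For large enough $P$, this zero is regular and $\tilde z$ represents $x^*$.

The code consists of $(I,I')$ and the name of the zero. The pair $(I,I')$ is a subset of size at most $N$ of a set of size $8m$, so its rank takes at most $\lceil N\log(8em/N)\rceil$ bits. The system has at most $2N$ variables, so the name takes $O(N)$ bits by Theorem 2.5. ∎

**Remark.** Fixing one good advice string gives a decoding circuit of polynomial size. A code can be found from the sign pattern alone by trying all candidates, in $2^{O(N\log N)}$ time.

## 5. Order types and intersection graphs

The *order type* of $n$ labeled points in $\mathbb R^d$ is the list of the orientations of all their $(d+1)$-tuples, with 0 for a degenerate tuple.

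A graph class is *semialgebraic with $d$ parameters* if each node is described by a point of $\mathbb R^d$, and adjacency is a fixed Boolean function of the signs of a fixed finite set of integer polynomials in the parameters of the two nodes. Unit disk graphs, disk graphs, and segment graphs have $d=2$, $3$, and $4$, respectively.

**Theorem 5.1.** *Fix $d$ and $c$. Consider either the order types in $\mathbb R^d$ or a semialgebraic graph class with $d$ parameters. Restrict to $n$-element objects given by rational coordinates of at most $n^c$ bits.*

1. *Each object has a code of $O(n\log n)$ bits that is obtained from its coordinates in expected polynomial time and decoded in deterministic polynomial time.*
2. *With a decoding circuit of polynomial size, $d^2n\log n+O(n)$ bits suffice for order types and $dn\log n+O(n)$ bits suffice for graphs.*
3. *The leading terms in Statement 2 are optimal for labeled planar order types, unit disk graphs, disk graphs, and segment graphs.*

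*Proof.* We have $N=dn$, with $m=\binom n{d+1}$ for order types and $m=\Theta(n^2)$ for graphs. Statements 1 and 2 follow from Theorems 3.2 and 4.2.

For order types, Statement 3 is Scheucher's theorem that $n^{4n+o(n)}$ labeled order types occur on an integer grid of polynomial size [22]. For the graph classes we use the standard counting argument (see Sauermann [21]), and check that it needs little precision.

In each case there are an object $z_0$ and $d$ families of reference objects $y_j(s)$ with the following property. For $z$ near $z_0$ and $s$ near 0, the object $z$ meets $y_j(s)$ exactly when $\psi_j(z)\le s$. Here $\psi=(\psi_1,\dots,\psi_d)$ is a local diffeomorphism with $\psi(z_0)=0$.

- For unit disks, center $z_0$ at the origin and the references at $(s-2,0)$ and $(0,s-2)$.
- For disks, use the same $z_0$ and references of radius $1+s$ centered at $(2,0)$, $(-2,0)$, and $(0,2)$.
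- For segments, let $z_0$ be horizontal. Through each endpoint put two reference segments of slopes $\pm1$, centered there, and translate them toward the midpoint of $z_0$ by $s$.

Let $k=\lfloor n/\log n\rfloor$. Take $k$ references from each family, with equally spaced values of $s$ in a small fixed interval with rational ends. These values define $(k-1)^d$ open boxes. The preimage of each box under $\psi$ contains a ball of radius $\Omega(1/k)$, and hence a point with coordinates of $O(\log n)$ bits.

Each of the other $n-dk$ nodes may choose any box, and distinct choices give distinct labeled graphs. This yields $(k-1)^{d(n-dk)}=2^{(d-o(1))n\log n}$ graphs. ∎

## 6. Concluding remarks

Three questions remain open.

First, Theorem 3.2 is efficient in both directions but optimal only up to a constant factor, whereas Theorem 4.2 attains the leading constant with advice and a slow encoder. Can a single scheme have both advantages, as the schemes of [12] do for planar graphs?

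Second, the running times depend polynomially on the bit length of a realization. Can every order type, including those that force exponentially long coordinates, be decoded from $O(n\log n)$ bits in time polynomial in $n$?

Third, our decoders reconstruct the whole object. We do not know whether a code of nearly linear length can answer one orientation or adjacency query in polylogarithmic time.
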